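\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\reg}{{\rm reg}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Cancellation for normal affine surfaces fibered over complete curves}
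\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flenner, Kaliman and Zaidenberg determined the normal affine surfaces with an $\A^1$-fibration over an affine curve which have the Zariski cancellation property. We remove the hypothesis on the base. Over complete curves, cancellation holds exactly for two explicit families of surfaces, almost all of them singular. We also treat the surfaces without an $\A^1$-fibration. Altogether this decides the cancellation problem for all normal affine surfaces in characteristic zero outside an explicit countable list. The proofs rest on a criterion for isomorphism of cylinders which allows multiple fibers, singular points, and any base curve.
\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero. Varieties $X$ and $Y$ are \emph{stably isomorphic} if $X\times\A^n\cong Y\times\A^n$ for some $n$. As in \cite{FKZ1}, $X$ is called a \emph{Zariski factor} if this forces $X\cong Y$, and a \emph{Zariski $n$-factor} if it does so for the given $n$. Affine curves \cite{AHE}, varieties of non-negative log-Kodaira dimension \cite{IF}, and the plane \cite{Fu,MS} are Zariski factors. The Danielewski surfaces are not \cite{Da,Fi}. Our starting point is the following result \cite[Thm.\ 0.3 and \S7]{FKZ1}.

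\begin{thm}[Flenner, Kaliman and Zaidenberg]\label{fkz}
Let $\pi\colon X\to C$ be an $\A^1$-fibration of a normal affine surface over a smooth \emph{affine} curve. Then $X$ is a Zariski factor if and only if it is a Zariski $1$-factor, if and only if $\pi$ is \emph{parabolic}, that is, $\G_m$ acts effectively along the fibers of $\pi$. In this case all fibers are irreducible.
\end{thm}

Together with \cite{BML} this settles the cancellation of one variable for normal affine surfaces. For several variables the fibrations over complete curves matter as well. Dubouloz \cite{Du1} found smooth surfaces fibered over $\PP^1$ which are Zariski $1$-factors but not Zariski $2$-factors. We extend Theorem \ref{fkz} to an arbitrary base. Two further families enter the answer; both are instances of the construction of Section \ref{sec:discs}.

\smallskip
\emph{The surfaces $X(C,R)$.} Let $R$ be a $\Q$-divisor of positive degree on a smooth complete curve $C$ with $h^1(\cO_C(-\lceil R\rceil))=1$. The sheaf $\cO_C(-\lceil R\rceil)$ acts by translations on $\Spec_C\bigoplus_{n\ge0}\cO_C(\lfloor nR\rfloor)$. We let $X(C,R)$ be the twist of this surface by a nonzero cohomology class. It is affine.

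\smallskip
\emph{The surfaces $X(p/e,r,\Theta)$.} Let $0<p<e$ be coprime integers and $r$ a rational number with $p<er\le p+1$. Let $\Theta=\sum_{c\ne0}\theta_c\,[c]$ be a $\Q$-divisor on $\PP^1$ of degree $\theta$ with $0\le\theta_c<1$, and let $t$ be a coordinate on $\PP^1$. We let $X(p/e,r,\Theta)\to\PP^1$ be the $\A^1$-fibered surface with fiber coordinate $u$ whose arcs are given by
$$\ord_0(u-\zeta t^{p/e})\ge r\ \text{ for some }\zeta\in\mu_e\quad\text{over }0,\qquad \ord_c u\ge-\theta_c\quad\text{over }c\neq0.$$
It is affine if and only if
\begin{equation}\label{aff}
e^2\theta<er+(e-1)p\quad\text{and}\quad\deg\lfloor e\Theta\rfloor<p.
\end{equation}

\begin{thm}\label{main}
Let $\pi\colon X\to C$ be an $\A^1$-fibration of a normal affine surface onto any smooth curve. Then $X$ is a Zariski factor if and only if it is one of the following.
\begin{itemize}
\item[(a)] A parabolic surface over an affine curve.
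\item[(b)] $X(C,R)$, where either $C$ is elliptic and $\deg\lceil R\rceil=1$, or $C=\PP^1$, $\deg\lceil R\rceil=2$, and $R$ has at least three non-integral coefficients.
\item[(c)] $X(p/e,r,\Theta)$, where \eqref{aff} holds, $\Theta$ has at least two nonzero coefficients, and one of the following is true:
\begin{itemize}
\item[(c$_1$)] $p=1$;
\item[(c$_2$)] $e^2\theta\ge er+(e-1)(p-1)+\gcd(p-1,e)-1$;
\item[(c$_3$)] $\max_c\theta_c\ge\varphi$, where $\varphi$ is the least fraction with denominator at most $e$ which exceeds $(p-1)/e$.
\end{itemize}
\end{itemize}
\end{thm}

The surfaces in (b) and (c) are singular, unless $C$ is elliptic and $R$ is integral. For necessity see Propositions \ref{two}, \ref{rigid} and \ref{unique}; for sufficiency see Proposition \ref{factor}. The remaining surfaces are treated in Section \ref{sec:plat}.

\begin{thm}\label{nonfib}
Let $X$ be a normal affine surface with no $\A^1$-fibration.
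\begin{itemize}
\item[(a)] If $\bar\kappa(X_\reg)\ge0$, or if $X\cong\A^2/G$ with $G$ finite, then $X$ is a Zariski factor.
\item[(b)] Otherwise $X$ is not a Zariski factor, except possibly when it is one of the countably many \emph{monomial extensions} of Definition \ref{monomial}.
\end{itemize}
\end{thm}

Part (a) follows quickly from known results; the content is in (b). We do not decide which monomial extensions are Zariski factors. They are the only normal affine surfaces for which the problem is left open here, and each has a non-cyclic quotient singularity.

To an $\A^1$-fibration we attach a \emph{type divisor} (Definition \ref{type}). It classifies the cylinders over the base.

\begin{thm}\label{cyl}
For normal affine surfaces $X$, $Y$ which are $\A^1$-fibered over a smooth curve $C$, the following are equivalent:
\begin{itemize}
\item[(i)] $X\times\A^n\cong_C Y\times\A^n$ for some $n$;
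\item[(ii)] this holds with $n=1$ if $C$ is affine, and with $n=2$ if $C$ is complete;
\item[(iii)] the type divisors of $X$ and $Y$ are linearly equivalent.
\end{itemize}
\end{thm}

For affine $C$, such a criterion was obtained in \cite{FKZ2} for reduced fibers and in \cite{Du2} for smooth surfaces.

Danielewski's fiber product does not produce cylinders when singular points are present. We use instead a description of the fibers by discs in the field of Puiseux series. This is standard non-archimedean geometry, and the weights in Lemma \ref{lemn} are the equilibrium measure of capacity theory \cite{Ru}. The pair of shears in \S\ref{ss:cyl} is the classical graph trick; for related constructions see \cite{As,MP}. Trivializing a line bundle by adding its dual comes from \cite{Du1}. Lemma \ref{jou} is a variant of Jouanolou's trick.

\section{Generalities}

\subsection{The structure of normal affine surfaces}
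A nonconstant morphism from $\A^1$ to an affine variety is finite. Hence the images of affine lines in an open subset of an affine surface are closed in that surface, and a pencil of them acquires no new base point.

We use the Miyanishi--Tsunoda Theorem (\cite{MT}, \cite[Ch.\ 2, \S5]{Mi}). Let $V$ be a smooth surface with $\bar\kappa(V)=-\infty$ whose boundary is not negative definite. Then either $V$ contains an open cylinder, or an open subset of $V$ has a proper birational morphism onto a cofinite subset of $(\A^2\setminus0)/G$. Here $G\subset\GL_2$ is finite, non-abelian, and \emph{small}, that is, it acts freely on $\A^2\setminus0$.

\begin{cor}\label{tri}
For a normal affine surface $X$ one of the following holds: $\bar\kappa(X_\reg)\ge0$, and then $X$ is a Zariski factor; $X$ has an $\A^1$-fibration; $X$ contains an open subset $\A^2/G$ with $G$ small and non-abelian.
\end{cor}

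\begin{proof}
If $\bar\kappa(X_\reg)\ge0$, an isomorphism $X\times\A^n\cong Y\times\A^n$ descends to $X_\reg\cong Y_\reg$ by \cite{IF}, and this extends by normality. Otherwise apply the theorem to $V=X_\reg$. A cylinder extends to an $\A^1$-fibration of $X$. In the other case the proper morphism is an isomorphism, since $X$ has no complete curve. Its inverse extends to a quasi-finite birational morphism $\A^2/G\to X$, which is an open embedding.
\end{proof}

\subsection{Vector bundles}
The next lemma is a version of a result of Murthy \cite{Mu}.

\begin{lem}\label{bundle}
Let $X$ be a normal affine surface whose general point lies on the image of a nonconstant morphism $\A^1\to X_\reg$. Then every vector bundle $E$ on $X$ with trivial determinant is stably trivial.
\end{lem}

\begin{proof}
By Serre's splitting theorem we may assume that $E$ has rank $2$. A general section vanishes on a reduced finite set of points $x$ in a prescribed dense open set. The Koszul complex gives $[E]=2-\sum[\cO_x]$ in $K_0(X)$. Write $x=\psi(0)$ with $\psi\colon\A^1\to X_\reg$ nonconstant. The coherent sheaf $\psi_*\cO$ has finite projective dimension, and $\cO_x$ is the cokernel of an injective endomorphism of it. Hence $[\cO_x]=0$.
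\end{proof}

\section{$\A^1$-fibered surfaces via Puiseux discs}\label{sec:discs}

\subsection{Finite unions of discs}
\begin{nota}
Let $C$ be a smooth curve and $K=\kk(C)$. Given $c\in C$ and a local parameter $t\in K$, let $\mathbb K_c=\bigcup_n\kk((t^{1/n}))$, with valuation $\ord=\ord_c$, $\ord t=1$, and valuation ring $\mathbb O_c$. The word ``Galois'' refers to $\mathbb K_c/\kk((t))$. The \emph{disc of level} $r\in\Q$ about $a$ is $\B(a,r)=\{x:\ord(x-a)\ge r\}$. Its \emph{center} is $a$ with all terms of order $\ge r$ deleted. Two discs are either nested or disjoint.
\end{nota}

\begin{lem}\label{lemn}
Let $D$ be a finite disjoint union of discs $\B_i=\B(a_i,r_i)$. Put $g_{ii}=r_i$ and $g_{ij}=\ord(a_i-a_j)$ for $i\ne j$.
\begin{itemize}
\item[(a)] There are $\gamma\in\Q$ and positive rational weights $w_i$ with sum $1$, determined canonically by $(g_{ij})$, such that $\sum_jg_{ij}w_j=\gamma$ for all $i$. In particular $\gamma\le\min r_i$.
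\item[(b)] If $n>0$ and all $nw_i$ are integers, then $D=\{x:\ord\prod_i(x-a_i)^{nw_i}\ge n\gamma\}$.
\item[(c)] The characteristic function of $\B_i$ is a uniform limit of polynomials on $D$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For one disc let $\gamma=r_1$. Otherwise let $\rho=\min g_{ij}$. The relation $g_{ij}>\rho$ splits the discs into at least two classes. By induction these have weights and constants $\gamma_l>\rho$. Define $\gamma$ by
\begin{equation}\label{harm}
(\gamma-\rho)^{-1}=\sum\nolimits_l(\gamma_l-\rho)^{-1},
\end{equation}
and multiply the weights in the $l$th class by $(\gamma-\rho)/(\gamma_l-\rho)$.

(b) If $x\in\B_i$ then $\ord(x-a_j)\ge g_{ij}$ for all $j$. If $x\notin D$ and $i$ maximizes $\ord(x-a_i)$, then $\ord(x-a_j)\le g_{ij}$ for all $j$, strictly for $j=i$.

(c) Let $Q=\prod_{j\ne i}((u-a_j)/(a_i-a_j))^{nw_j}$. On $\B_i$ one has $\ord(Q-1)\ge\min_{j\neq i}(r_i-g_{ij})>0$. On $\B_l$, $l\ne i$, part (a) gives $\ord Q\ge nw_i(r_i-g_{il})>0$. Replacing $Q$ by $3Q^2-2Q^3$ doubles these bounds.
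\end{proof}

\subsection{The discs of a fibration}
\begin{defi}[\emph{Arcs}]
An \emph{$\A^1$-fibration} is an affine surjective morphism $\pi\colon S\to C$ from a normal surface, with generic fiber $\Spec K[u]$. The surface $S$ need not be affine. For affine $S$ it is equivalent to require the general fibers to be affine lines \cite{KM}. The set of \emph{arcs} over $c$ is $D_c=S(\mathbb O_c)$, viewed in $\mathbb K_c$ by means of $u$. A fiber is \emph{degenerate} if it is reducible or non-reduced.
\end{defi}

By normality, the ring $A_c=(\pi_*\cO_S)_c$ consists of the $f\in K[u]$ with $f(D_c)\subset\mathbb O_c$. So the sets $D_c$ determine $S$. The same holds for a normal variety affine over $C$ with generic fiber $\A^n_K$.

\begin{prop}\label{dict}
\begin{itemize}
\item[(a)] Each $D_c$ is a nonempty Galois invariant finite union of discs, and $D_c=\B(0,0)$ for almost all $c$. Every such collection comes from an $\A^1$-fibration.
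\item[(b)] Let $C$ be complete, and let $\gamma(S)=\sum_c\gamma_c$, where $\gamma_c$ is the constant of Lemma \ref{lemn} for $D_c$. There is a normal completion $\bar S=S\sqcup H$ over $C$, where $H$ is a $\Q$-Cartier section with $H^2=\gamma(S)$. The surface $\bar S$ is singular at each point of $H$ lying in a degenerate fiber.
\item[(c)] In case (b), $S$ is affine if and only if $H$ is ample, if and only if $\gamma(S)>0$ and $S$ contains no complete curve.
\end{itemize}
\end{prop}

\begin{proof}
The set $D_c$ is the intersection of the sets $f^{-1}(\mathbb O_c)$ for finitely many generators $f$ of $A_c$. This gives the first assertion.

Conversely, let a collection be given. Choose a finite set $\Sigma$ outside which $D_c=\B(0,0)$, and a sufficiently divisible $n$. For $c\in\Sigma$ the Galois group permutes the centers $a_i$, so
$$P_c=t^{-n\gamma_c}\prod\nolimits_i(u-a_i)^{nw_i}\in\kk[t^{\pm1}][u].$$
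Over a small neighborhood $C_c$ of $c$, normalize $C_c\times\PP^1$ in $K(u)$, using $P_c$ as the coordinate on $\PP^1$. Away from $c$ the result is the product with the $u$-line. These pieces therefore glue with $(C\setminus\Sigma)\times\PP^1$ to a surface $\bar S$. Let $H$ be the closure of $\{u=\infty\}$. It is a section, and $nH$ has local equation $1/P_c$. The arcs of $S=\bar S\setminus H$ form the set $P_c^{-1}(\mathbb O_c)=D_c$. This proves (a).

The rational section $u^{-n}$ of $\cO(-nH)|_H$ has order $-n\gamma_c$ at $c$. Hence $H^2=\gamma(S)$. Each component of the fiber over $c$ maps onto $\PP^1$ under $P_c$, so it passes through the point of $H$ over $c$. If this point is smooth, the fiber is irreducible and reduced, because $H$ is a section. This proves (b).

If $S$ is affine, the zero divisor of a nonconstant regular function is equivalent to a positive multiple of $H$ and meets $H$. So $H^2>0$. The rest of (c) is Nakai's criterion.
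\end{proof}

\begin{rem}[\emph{Complete curves}]\label{trace}
For complete $C$, the complete curves in $S$ correspond to the monic irreducible polynomials in $K[u]$ whose roots lie in $D_c$ for every $c$. Given such a curve and $f\in K[u]$, we write $\Tr f\in K$ for the mean of $f$ over the roots.
\end{rem}

\subsection{Fiber components and the type divisor}
\begin{nota}
Let $\Lambda=\kk((\tau))$ and $\eps\in\Q$. Let $\cR_\eps$ be the ring of series $\sum_{j\ge0}c_jw^j$ with $c_j\in\Lambda$ and $\ord_\tau c_j+j\eps\to\infty$. Let $\cO_\eps$ be the subring where all these numbers are non-negative. If $\eps=q/m$ in lowest terms, then
$$\cO_\eps=\kk[y][[s]]^{\mu_m},\qquad \tau=s^m,\quad w=s^qy,$$
where $\mu_m$ acts on $(s,y)$ with weights $(1,-q)$.
\end{nota}

\begin{lem}\label{local}
Every Galois equivariant function on $D_c$ which is polynomial on each disc is a uniform limit of elements of $K[u]$. The components of $\pi^{-1}(c)$ are disjoint and correspond to the Galois orbits of discs. Let $F$ correspond to the orbit of $\B(a,r)$, of length $e$, with center $a$, and let $er=q/m$ in lowest terms. Then:
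\begin{itemize}
\item[(a)] the completion of $S$ along $F$ has ring $\cO_{er}$, with $t=\tau^e$ and $u=a+w$;
\item[(b)] $F$ has multiplicity $d=em$, and $m$ is the least positive integer with $mF$ Cartier;
\item[(c)] $S$ is smooth along $F$ if $m=1$; otherwise $F$ carries one singular point, a cyclic quotient of order $m$, which is Gorenstein if and only if $q\equiv1\bmod m$;
\item[(d)] $\ord_F(dt\wedge du)=d-1+dr$.
\end{itemize}
\end{lem}

\begin{proof}
For the first claim, approximate over $\mathbb K_c$ by Lemma \ref{lemn}(c), average over the conjugates, and truncate the coefficients. The $t$-adic topology of $A_c$ is that of uniform convergence on $D_c$. The minimal order of $\sum c_j(u-a)^j$ on $\B(a,r)$ is $\min(\ord c_j+jr)$. So the completion of $A_c$ is the product of the rings $\cO_{er}$ over the orbits. The rest is read off from $t=s^d$, $u=a+s^qy$.
\end{proof}

In particular, omitting an orbit of discs amounts to deleting a fiber component.

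\begin{defi}[\emph{Type divisor}]\label{type}
The \emph{type divisor} assigns to each $c$ the multiset of pairs $(e,r)$ of the orbits of discs in $D_c$. Two type divisors are \emph{linearly equivalent} if, for some $\lambda\in K^*$, one is obtained from the other by adding $\ord_c\lambda$ to all levels over every $c$. This is the effect of the coordinate change $u\mapsto\lambda u+\beta$.
\end{defi}

\section{Rigidity of cylinders}

\subsection{Cylinders over a fixed base}\label{ss:cyl}
\begin{proof}[Proof of Theorem \ref{cyl}]
(i)$\Rightarrow$(iii). On the generic fiber the isomorphism is a polynomial automorphism of $\A^{n+1}_K$, with Jacobian $\lambda\in K^*$. It matches the fiber components and preserves $d$ and $m$, hence $e$. By Lemma \ref{local}(d) the levels of matching components differ by $\ord_c\lambda$.

(iii)$\Rightarrow$(ii). We may assume that the type divisors are equal. Let $D_c$, $D_c'$ be the arcs of $X$, $Y$. There are Galois equivariant bijections $\sigma_c\colon D_c\to D'_c$ which are translations on each disc and are the identity for almost all $c$. Choose a divisor $\Delta=\sum N_c[c]$ with $N_c$ at least as large as every level over $c$. Take it principal if $C$ is affine, and very ample otherwise.

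The map $K[u]\to\bigoplus_cK[u]/t^{N_c}A_c$ has cokernel $H^1(X,\pi^*\cO(-\Delta))=0$. Together with Lemma \ref{local}, and the same for $Y$, this gives $f,g\in K[u]$ such that, for all $c$,
$$\ord_c(f-\sigma_c)\ge N_c\ \text{ on }D_c,\qquad \ord_c(g-\sigma_c^{-1})\ge N_c\ \text{ on }D'_c.$$
Consider the automorphism of $\A^2_K$ given by
$$u'=f(u)+v,\quad v'=g(u')-u,\qquad\text{with inverse}\qquad u=g(u')-v',\quad v=u'-f(u).$$
Let $u\in D_c$ and $\ord v\ge N_c$. Then $u'\equiv\sigma_c(u)$ modulo $t^{N_c}$. So $u'$ lies in the same disc as $\sigma_c(u)$, and $g(u')\equiv u$ modulo $t^{N_c}$. By symmetry the automorphism maps $D_c\times\B(0,N_c)$ onto $D_c'\times\B(0,N_c)$.

These are the arcs of the total spaces of $\cO(-\Delta)$ pulled back to $X$ and to $Y$. Hence these total spaces are isomorphic over $C$. For affine $C$ we are done. For complete $C$ take the fiber product with the total space of $\cO(\Delta)$. There is an exact sequence $0\to\cO(-\Delta)\to\cO^2\to\cO(\Delta)\to0$ on $C$, and it splits on $X$ and on $Y$. This gives (ii). The implication (ii)$\Rightarrow$(i) is trivial.
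\end{proof}

\subsection{Regluing fiber components}
We also need stable isomorphisms which do not respect any fibration.

\begin{defi}[\emph{Extensions and related points}]
Let $U$ be a normal affine surface. An \emph{extension} of $U$ is a normal affine surface $X=U\sqcup\bigsqcup_lF_l$, with $U$ open, together with an identification of the completion along each curve $F_l$ with some $\cO_{\eps_l}$. It defines \emph{attaching points} $\iota_l\in U(\cR_{\eps_l})$.

For a $\kk$-algebra $\cR$, two points $x,x'\in U(\cR)$ are \emph{related} if, for some $n$, the point $(x',0)$ of $U\times\A^n$ is obtained from $(x,0)$ by a sequence of maps $\exp(h\partial)$. Here $h\in\cR$, and $\partial$ is a locally nilpotent derivation of $\cO(U\times\A^n)$. Since translations of $\A^n$ are allowed, any other lifts of $x,x'$ may be used.
\end{defi}

\begin{prop}\label{reglue}
Let $U$ satisfy the hypothesis of Lemma \ref{bundle}, let $\cO(U)^*=\kk^*$, and let $\omega$ be a nowhere vanishing $\nu$-canonical form on $U_\reg$, $\nu>0$. Let $X$, $X'$ be extensions of $U$ with the same numbers $\eps_l$. Suppose that for each $l$ the points $\iota_l$, $\iota_l'$ are related and $\ord_{F_l}\omega=\ord_{F_l'}\omega$. Then $X$ and $X'$ are stably isomorphic.
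\end{prop}

\begin{proof}
Put $\hat\cO=\prod\cO_{\eps_l}$ and $\cR=\hat\cO[1/\tau]$. Let $A=\cO(X)\subset B=\cO(U)$, and let $I\subset A$ be the ideal of the Cartier divisor $F$ with formal equation $\tau$. The attaching points give $\iota\colon B\to\cR$, with dense image and $\iota^{-1}(\hat\cO)=A$. Define $A'\subset B'$, $I'$, $F'$, $\iota'$ likewise, $B'$ being a second copy of $B$.

\smallskip\noindent
\emph{Step 1: a morphism $X\to X'$.} Treating one factor of $\cR$ at a time we obtain
$$(\iota',0)=\exp(h_k\partial_k)\cdots\exp(h_1\partial_1)(\iota,0)$$
in some $U\times\A^{n_0}$. Choose $b_i\in B$ with $\iota(b_i)$ close to $h_i$. On $U\times\A^{n_0}\times\A^k$, first translate the last coordinates $z_i$ by $b_i$, and then apply $\exp(z_k\partial_k)\cdots\exp(z_1\partial_1)$. This is an automorphism $\Psi$ of $U\times\A^n$, $n=n_0+k$. Let $f(x)={\rm pr}_U\Psi(x,0)$.

For close enough approximations, $\iota f^*\equiv\iota'$ modulo $\tau^2\hat\cO$ on generators of $A'$, hence on $A'$. So $f^*A'\subset A$, $I'A=I$, and $A'/I'\cong A/I$. Thus $f$ extends to a morphism $X\to X'$ which is an isomorphism of the completions along $F$ and $F'$. From now on we identify both completions with $\hat\cO$ by means of $\iota$ and $\iota f^*$.

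\smallskip\noindent
\emph{Step 2: an isomorphism of total spaces.} Use $\Psi$ to identify the polynomial rings $B[v]=B'[v']$ in $n$ variables. Let $y=v'-\iota(v'|_{v=0})$, and embed $B'[v']$ in $\cR[y]$. Setting $y=0$ is the same as setting $v=0$ and applying $\iota$. So $v=My+O(y^2)$. The cokernel of the Jacobian matrix $M$ is $\Omega_{B/B'}\otimes_B\cR$. It vanishes, since $f$ is unramified along $F$. Thus $M\in\GL_n(\cR)$.

For $N\gg0$ put $z=\tau^{-N}My$ and
$$A_N=A[I^{-N}v],\qquad A''=B'[v']\cap\hat\cO[z].$$
Then $\Spec A_N$ is the total space of $E=\cO(-NF)^{n}$ on $X$. The substitution $v'\mapsto z$ is affine linear and invertible over $\cR$. By formal gluing \cite{BL}, $\Spec A''\to X'$ is an affine linear bundle, and $A''/I'^jA''=(\hat\cO/\tau^j)[z]$. As $X'$ is affine, it is a vector bundle $E'$.

Since $N\gg0$, the generators of $A$, and so all its elements, are congruent to their constant terms modulo $\tau^2\hat\cO[z]$. Also $\tau^{-N}v\equiv z$ modulo $\tau\hat\cO[z]$. The first fact gives $A\subset A''$ and $IA''+I'^2A''=I'A''$. As $IB=B$, it follows that $IA''=I'A''$. The second fact now shows that $A_N\subset A''$, and that this inclusion is an isomorphism modulo $I$. If $x\in A''$ and $I^jx\subset A_N$ with $j\ge1$, then $I^jx\subset A_N\cap IA''=IA_N$, so $I^{j-1}x\subset A_N$. Hence $A_N=A''$.

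\smallskip\noindent
\emph{Step 3: determinants.} The forms $\omega\otimes(dv_1\wedge\dots\wedge dv_n)^\nu$ and $\omega\otimes(dv'_1\wedge\dots\wedge dv'_n)^\nu$, taken for the two product structures, differ by a unit of $B[v]$, that is, by a constant. Compare their orders along the divisors of $\Spec A_N$ over the $F_l$. By the hypothesis on $\omega$ we get $\det E'=\cO(-nNF')$. The bundles $\cO(nNF)$ and $\cO(nNF')$ have the same pullback to $\Spec A_N$. So $E\oplus\cO(nNF)$ and $E'\oplus\cO(nNF')$ have isomorphic total spaces. Both are stably trivial by Lemma \ref{bundle}.
\end{proof}

The next lemma supplies related points.

\begin{lem}\label{jou}
Let $U=\tilde U/G$, where a finite group $G$ acts on a smooth affine surface $\tilde U$ freely outside a finite set $Z$. Let $W$ be a $G$-module, $\delta$ an invariant function on $\tilde U\times W$ vanishing on $Z\times W$, and $\Omega=\{\delta\ne0\}$. Suppose that the vector bundle $\mathcal W$ on $\Omega/G$ associated with $W$ is trivial. Then for any $\G_a$-action on $\Omega/G$, two $\cR$-points in the same $\G_a(\cR)$-orbit have related images in $U(\cR)$.
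\end{lem}

\begin{proof}
Choose equivariant maps $\xi_1,\dots,\xi_n\colon\tilde U\to W$ whose values span $W$ outside $Z$. Let $\Omega_1\subset\tilde U\times\A^n$ be the preimage of $\Omega$ under $(x,v)\mapsto(x,\sum v_i\xi_i(x))$. Then $\Omega_1/G\to\Omega/G$ is a torsor under $\mathcal K=\ker(\cO^n\to\mathcal W)$. The base is affine, so the torsor is trivial and $\mathcal K\oplus\mathcal W\cong\cO^n$. Hence the principal open subset $\{\delta\ne0\}$ of $U\times\A^{n+\dim W}$ is isomorphic over $U$ to $(\Omega/G)\times\A^n$.

The generator $\partial$ of the action annihilates the unit $\delta$. So $\delta^N\partial$ is a locally nilpotent derivation on $U\times\A^{n+\dim W}$ for $N\gg0$. At an $\cR$-point of the open subset one has $\exp(h\partial)=\exp(h\delta^{-N}\cdot\delta^N\partial)$.
\end{proof}

\section{Non-cancellation over a complete base}

\subsection{At most two degenerate fibers}
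\begin{lem}\label{move}
Let $U\to\Spec\kk[t]$ have a single orbit of discs over $0$, with multiplicity $d$, and $D_c=\B(0,0)$ elsewhere. For every $t_0\in\Lambda^*$ there is $\eta\in\Lambda^*$ such that $t_1=t_0\eta^{-d}$ has positive order, and any two points of $U(\cR_\eps)$ with $t=t_0$ and $t=t_1$, respectively, are related.
\end{lem}

\begin{proof}
The derivation $t^N\partial_u$, $N\gg0$, relates all points with the same invertible value of $t$. So it suffices to relate one pair of $\Lambda$-points.

Let $e,m,q$ be as in Lemma \ref{local}, and let $\tilde U$ be the normalized base change $t=s^d$. It is covered by the $e$ charts $\Spec\kk[s,(u-a_i)/s^q]$, and $\mu_d$ acts freely outside a finite set. Let $\mu_d$ act on the Danielewski surface $Q=\{sy=z^e-1\}$ with weights $(1,-1,m)$ on $(s,y,z)$. Both $\tilde U$ and $Q$ are $\G_a$-torsors over the $s$-line with $e$ origins, and in both cases $\mu_d$ permutes the origins transitively. Their fiber product is a trivial torsor over each of them \cite{Da}. Averaging sections gives an equivariant isomorphism over the $s$-line
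$$\tilde U\times W\cong Q\times W'$$
for one-dimensional $\mu_d$-modules $W$ and $W'=\Spec\kk[v]$.

Choose an invariant $0\neq\delta\in y\kk[y,v]$ vanishing on the curve $Z\times W$, with $Z$ as in Lemma \ref{jou}. That lemma applies, since $y$ is an invertible function of weight $-1$ on $\Omega$. The quotient $\Omega/\mu_d$ has coordinates $y_1=y^d$, $z_1=zy^m$ and $v_1=vy^j$ for a suitable $j$. In these coordinates $\delta$ does not involve $z_1$, and $t=(z_1^e/y_1-1)^d/y_1$.

Take $\lambda\in\Lambda$ of very negative order and put
$$\eta=1-\lambda^et_0,\qquad y_1=(-\eta)^d/t_0,\qquad z_1=\lambda(-\eta)^m.$$
Since $y_1$ is transcendental over $\kk$, some $v_1\in\Lambda$ makes $\delta\ne0$. At this point $t=t_0$. Translating $z_1$ to $0$ gives $t=t_0\eta^{-d}$.
\end{proof}

\begin{prop}\label{two}
A normal affine surface $X$ with an $\A^1$-fibration onto $\PP^1$ having at most two degenerate fibers is not a Zariski factor.
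\end{prop}

\begin{proof}
Choose coordinates with $D_c=\B(0,0)$ for $c\ne0,\infty$. Delete the fiber over $\infty$ and all components over $0$ but one. The result is a surface $U$ as in Lemma \ref{move}, and $X$ is an extension of it. Proposition \ref{reglue} applies to $U$ with $\omega=t^{1-q}(t^{-1}dt\wedge du)^{\otimes d}$, by Lemma \ref{local}(d).

Replace each attaching point $(t,u)=(t_0,a+w)$ by the related point
$$(t_1,\ a'+\tau^jw),\qquad t_1=t_0\eta^{-d},\quad j=(1-q)\ord_\tau\eta.$$
Let $e'=\ord_\tau t_1>0$. Choose $a'\in\Lambda$ of order prime to $e'$, so that the numbers $\ord_\tau a'/e'$ are very negative and pairwise distinct. Identify $\Lambda$ with $\kk((t^{1/e'}))$ via $t=t_1$. The conjugates of the discs $\B(a',(j+\eps)/e')$ are then pairwise disjoint, and disjoint from the discs of $U$.

Adding these discs over $0$ gives an extension $X'\to\A^1$ of $U$ with the new attaching points. By the choice of $j$ the orders of $\omega$ are unchanged. So $X$ is stably isomorphic to $X'$. The latter has a reducible fiber over an affine base, and is not a Zariski factor by Theorem \ref{fkz}. Hence neither is $X$.
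\end{proof}

\subsection{Finiteness of fibrations}
For a fibration over a complete curve of genus $g$, let $n_c$ be the maximal level over $c$, rounded up. Then $\sum n_c\ge\gamma(S)$.

\begin{lem}\label{finite}
\begin{itemize}
\item[(a)] Up to automorphisms of $\PP^1$, a normal surface $S$ has finitely many $\A^1$-fibrations onto $\PP^1$ with $\gamma>0$ and at least three degenerate fibers.
\item[(b)] Fix a complete curve $C$ and a type divisor, with $g\ge1$ or with at least three degenerate fibers. The fibrations of this type with $\gamma>0$ whose total space is isomorphic to a given surface form finitely many $C$-isomorphism classes.
\end{itemize}
\end{lem}

\begin{proof}
(a) Fix a completion $V$ of $S$, smooth along its simple normal crossing boundary. We claim that for each such fibration the curve $H$ appears in the boundary of $V$. If not, blow up its center repeatedly until it appears, on a surface $V'$. There it meets the rest of the boundary in at most two points. The inverse of $V'\dashrightarrow\bar S$ contracts no curve. So this map is a morphism, and an isomorphism off the other boundary components. Thus $\bar S$ has at most two singular points on $H$, contrary to Proposition \ref{dict}(b).

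Hence there are finitely many $H$, and each determines $\bar S$. The class $\Phi$ of a fiber is Cartier with $\Phi^2=0$ and $\Phi\cdot H=1$. Since $H^2>0$, the Hodge index theorem leaves finitely many numerical classes $\Phi$. Each determines the fibration.

(b) For $g=0$ this follows from (a). For $g\ge1$ any isomorphism of total spaces induces an automorphism of $C$. It preserves the class of the divisor $\sum n_c[c]$, which has positive degree. There are finitely many such automorphisms.
\end{proof}

\subsection{Deformations with a fixed type divisor}
\begin{defi}[\emph{Displacements}]
Let $S\to C$ have discs $\B(a_i,r_i)$ over $c$. A \emph{local displacement} is a Galois equivariant family of classes $b_i\in\mathbb K_c/\B(0,r_i)$ with $\ord(b_i-b_j)\ge g_{ij}$ for $i\ne j$. Let $\cE_c$ be the space of these, $\cL_c$ its quotient by the image of $\kk((t))$, and $\cE=\bigoplus_c\cE_c$. The centers define an element $a\in\cE$. We write $\cE/K$ for the quotient by the image of $K$.
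\end{defi}

If $D_c$ is one disc then $\cL_c=0$. Otherwise $a$ is nonzero in $\cL_c$. The kernel of $\cE/K\to\bigoplus\cL_c$ is $H^1(C,\cO(-\sum n_c[c]))$. So for $\gamma(S)>0$, Riemann--Roch gives
\begin{equation}\label{dim}
\dim\cE/K=g-1+\sum n_c+\sum\dim\cL_c,\qquad\sum n_c\ge1.
\end{equation}
If $b\in\cE$ satisfies $\ord(b_i-b_j)=g_{ij}$ for all $c$ and $i\neq j$, the discs $\B(b_i,r_i)$ define a surface $S_b$ with the same type divisor and the same $\gamma$.

\begin{lem}\label{open}
Let $C$ be complete and $S$ affine. Let $E\subset\cE$ be a finite dimensional subspace containing $a$. Then $S_b$ is affine for general $b\in E$.
\end{lem}

\begin{proof}
The surface $S_b$ is defined for $b$ in an open neighborhood $T\subset E$ of $a$. The weights do not depend on $b$, so the polynomials $P_c$ depend polynomially on $b$. Perform the construction of Proposition \ref{dict} over $C\times T$. This gives a proper family over $T$ with a Cartier divisor $n\mathcal H$.

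All components of a fiber of this family have dimension at least $2$, while its part over $\Sigma$ has dimension $1$. Hence the fiber over $b$ is irreducible with normalization $\bar S_b$, on which $\mathcal H$ induces $H$. Ampleness can be tested on the normalization and is an open condition.
\end{proof}

\begin{prop}\label{rigid}
Let $X$ be a normal affine surface $\A^1$-fibered onto a complete curve $C$, with $g\ge1$ or with at least three degenerate fibers. If $X$ is a Zariski $2$-factor, then $\dim\cE/K\le1$, and $X$ has the form $X(C,R)$ or $X(p/e,r,\Theta)$.
\end{prop}

\begin{proof}
A $C$-isomorphism $S_b\to S_{b'}$ has the form $u\mapsto\lambda u+\beta$. Comparing maximal levels gives $\lambda\in\kk^*$. So $b'=\lambda b+\beta$ up to a permutation of the discs, and a $C$-isomorphism class lies over finitely many lines of $\cE/K$. If $\dim\cE/K\ge2$, Lemmas \ref{open} and \ref{finite}(b) give an affine $S_b\not\cong X$. By Theorem \ref{cyl}, $X$ is then not a Zariski $2$-factor. So $\dim\cE/K\le1$.

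Suppose that every $D_c$ is one disc, of level $r_c$, and put $R=\sum r_c[c]$. Then $\cE/K=H^1(\cO(-\lceil R\rceil))$. The class of $a$ is nonzero, since $X$ contains no section. Thus $X=X(C,R)$.

Otherwise \eqref{dim} shows that $g=0$, that $\sum n_c=1$, and that exactly one $D_c$, say $D_0$, has several discs, with $\dim\cL_0=1$. Rescale $u$ so that $n_0=1$ and $n_c=0$ for $c\ne0$. As $H^1(\PP^1,\cO(-1))=0$, translations of the $D_c$ by arbitrary elements of the local fields, almost all zero, are realized by one global translation. So we may assume $D_c=\B(0,-\theta_c)$ for $c\ne0$. Moreover no disc of $D_0$ is Galois invariant, since $X$ contains no section.

Let $\rho=\min g_{ij}$. After a translation, $a_i=\alpha_it^\rho+\cdots$ with the $\alpha_i\in\kk$ not all equal. The displacement $(\alpha_it^\rho)$ is nonzero in $\cL_0$, so $a$ is a multiple of it there. Comparing coefficients of $t^\rho$, the factor is $1$. After another translation $a_i=\alpha_it^\rho$. As no disc is invariant, all $\alpha_i\ne0$, and $\rho=p/e$ in lowest terms with $e\ge2$. Restricting $a$ to different orbits would give independent elements of $\cL_0$. So there is one orbit, of some level $r\le1$, and we may scale $\alpha_1$ to $1$.

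The monomials $t^{j/e}$ with $p\le j<er$ and $e\nmid j$ give independent elements of $\cL_0$. So $p$ is the only such $j$, and $er\le p+2$. Now $0<\gamma(X)\le\gamma_0\le(pe+2)/e^2$ forces $p>0$. Since $er\le e$, the interval $[p,er)$ contains no multiple of $e$. Hence $er\le p+1$, and $X=X(p/e,r,\Theta)$.
\end{proof}

\section{Zariski factors over a complete base}

\subsection{Affine surfaces with a given type divisor}
\begin{lem}\label{affine}
The surface $X(C,R)$ is affine, and is the only affine surface over $C$ with its type divisor. The surface $X(p/e,r,\Theta)$ is affine if and only if \eqref{aff} holds.
\end{lem}

\begin{proof}
A surface with one disc of level $r_c$ over each $c$ has $\gamma=\deg R$. If it contains a complete curve, then $\Tr u$ is a section. So it is affine exactly when its class in $H^1(\cO(-\lceil R\rceil))$ is nonzero. Proportional classes give isomorphic surfaces.

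For $X(p/e,r,\Theta)$ the first inequality in \eqref{aff} says $\gamma>0$. Given a complete curve, $\Tr u^e$ has order $p$ at $0$ and order at least $-e\theta_c$ at $c$. So $\deg\lfloor e\Theta\rfloor\ge p$. Conversely, this inequality gives $h=t^p(1+O(t))\in K$ with poles bounded by $e\Theta$, and then $u^e=h$ is a complete curve.
\end{proof}

\begin{prop}\label{unique}
Let $X=X(p/e,r,\Theta)$ be affine. If one of {\rm(c$_1$)--(c$_3$)} holds, then $X$ is the only affine surface over $\PP^1$ with its type divisor. Otherwise there is such a surface with $\dim\cE/K\ge2$.
\end{prop}

\begin{proof}
After a translation and a scaling, a surface $S$ of this type has $D_c=\B(0,-\theta_c)$ for $c\ne0$, while $D_0$ is the orbit of $\B(a,r)$ with
$$a=t^{q/e}+\dots+\alpha_pt^{p/e}$$
having no integral exponent. If $q=p$ then $S=X$. Let $q<p$, and put $\delta=\gcd(q,e)\le e/2$. Of the $e-1$ other conjugates of $a$, exactly $e-\delta$ differ from $a$ in order $q/e$, and the rest in order at most $p/e$. All weights equal $1/e$, so
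\begin{equation}\label{bound}
e^2\gamma_0\le er+(e-1)p-(e-\delta)(p-q)\le ep+1-(e-\delta)(p-q).
\end{equation}
The first inequality is an equality for $q=p-1$. Recall that $\gamma(S)=\gamma_0-\theta$.

Let $p=1$. Then $q\le-1$, and \eqref{bound} gives $\gamma_0\le0$ unless $e=2$ and $q=-1$. In that case $a=t^{-1/2}+\alpha t^{1/2}$, and $u^2=t^{-1}+2\alpha$ is a complete curve. So $S$ is not affine.

Let $p\ge2$. Each of (c$_2$), (c$_3$) implies $e^2\theta\ge e(p-1)+1$. By \eqref{bound} it then implies $\gamma(S)\le0$ whenever $q\le p-2$. It remains to consider
$$a=t^{(p-1)/e}+\lambda t^{p/e},\qquad\text{where }\lambda\ne0\text{ if }\delta>1.$$
Here (c$_2$) says exactly that $\gamma(S)\le0$. Write $(p-1)/e=p'/e'$ with $e'=e/\delta\ge2$. By the basic property of Farey sequences, $\varphi=l/j$ with $le'-jp'=1$ and $e-e'<j\le e$.

\smallskip\noindent
{\bf Claim 1.} \emph{If {\rm(c$_3$)} holds, then $S$ contains a complete curve.}

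Choose $t$ so that $\theta_\infty\ge\varphi$, and consider the monic equation of degree $e$
$$(u^{e'}-t^{p'})^\delta=(e'\lambda)^\delta\,t^l\,u^{e-j}.$$
Substituting $u=t^{p'/e'}(1+y)$ one finds a solution $y=\lambda t^{1/e}+O(t^{2/e})$. This root lies in $\B(a,r)$, so its conjugates are all the roots. At $\infty$ the Newton polygon gives $\ord u\ge-\varphi$. Elsewhere the roots are integral. The claim follows.

\smallskip\noindent
{\bf Claim 2.} \emph{If $\lambda\ne0$, $\gamma(S)>0$, and $S$ contains a complete curve, then {\rm(c$_3$)} holds.}

Put $h=\Tr u^{e'}=t^{p'}(1+O(t))$. Since $\ord_ch\ge-e'\theta_c$, we get $\deg\lfloor e'\Theta\rfloor\ge p'$. Next consider the polynomial of degree $j$
$$\Phi(u)=\int_0^u v^{j-e+e'-1}(v^{e'}-h)^{\delta-1}\,dv\in K[u].$$
It is homogeneous in $u$ and $h^{1/e'}$, so $\ord_c\Tr\Phi\ge-j\theta_c$ for $c\ne0$. A point of $\B(a,r)$ has the form $h^{1/e'}(1+y)$ with $y=\lambda t^{1/e}+\cdots$. There
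$$\Phi={\rm const}\cdot h^{j/e'}+\delta^{-1}e'^{\,\delta-1}\lambda^\delta t^l+\text{terms of order}>l.$$
The first term has mean zero over the Galois conjugates, since $e'\nmid j$. So $\ord_0\Tr\Phi=l$, and $\deg\lfloor j\Theta\rfloor\ge l$.

Let $x_c=\lfloor e'\theta_c\rfloor/e'$ and $y_c=\lfloor j\theta_c\rfloor/j$. These are multiples of $1/(e'j)$, and we have shown that $\sum x_c\ge p'/e'$ and $\sum y_c\ge\varphi=p'/e'+1/(e'j)$. On the other hand, by \eqref{bound},
$$\sum\max(x_c,y_c)\le\theta<\gamma_0\le\frac{p'}{e'}+\frac{\delta+1}{e^2}\le\frac{p'}{e'}+\frac2{e'j}.$$
Hence $\sum y_c=\varphi$, all $y_c\ge x_c$, and $y_c=x_c$ with at most one exception. Since $\gcd(e',j)=1$ and $\theta_c<1$, the equality $x_c=y_c$ forces $y_c=0$. So $y_c=\varphi$ for one $c$, and the claim follows.

\smallskip
Thus under (c$_2$) or (c$_3$) no $S$ with $q<p$ is affine. If both fail, the surface with $q=p-1$ and $\lambda=1$ is affine. Its displacements $a$ and $t^{(p-1)/e}$ are independent in $\cL_0$.
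\end{proof}

\subsection{Cancellation for the two families}
\begin{prop}\label{factor}
The surfaces in Theorem \ref{main}{\rm(b)} and {\rm(c)} are Zariski factors.
\end{prop}

\begin{proof}
Let $X\times\A^n\cong Y\times\A^n$. Then $Y$ is a normal affine surface. By Lemma \ref{affine} and Proposition \ref{unique}, it suffices to find a fibration $Y\to C$ whose type divisor is linearly equivalent to that of $X$. All fibers of $X$ are irreducible; let $e_c$, $r_c$, $m_c$, $d_c=e_cm_c$ be their invariants.

\smallskip\noindent
\emph{Case 1: $C$ is elliptic, or $\sum(1-1/d_c)\ge2$.} Every morphism $\A^1\to X_\reg$ then lands in a fiber. Indeed, for $C=\PP^1$ a composition $\A^1\to C$ of degree $k>0$ has multiplicities divisible by $d_c$ over $c$. The Hurwitz formula would give $2k-2\ge k\sum(1-1/d_c)-1$, which is false. So $Y\times\A^n\to C$ factors through $Y$. The generic fiber of $Y\to C$ is stably isomorphic to $\A^1_K$, hence isomorphic to it by \cite{AHE}. Now apply Theorem \ref{cyl}.

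\smallskip\noindent
\emph{Case 2: $C=\PP^1$, and the multiplicities are $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.} Let $\Gamma\subset{\rm PGL}_2$ be the corresponding polyhedral group.

The line is geometrically simply connected. So by Abhyankar's lemma, the \'etale fundamental group of the smooth locus of an $\A^1$-fibered surface is the orbifold group of the base, each point being weighted by the greatest common divisor of the multiplicities in its fiber. For $X$ this group is $\Gamma$, and the associated cover $\tilde X$ is the normalized base change by $\PP^1\to\PP^1/\Gamma$. By Lemma \ref{local} it is smooth. The stabilizer of a point above the singular point over $c$ has index $e_c$ in a maximal cyclic subgroup of $\Gamma$.

The given isomorphism lifts to a $\Gamma$-equivariant one, $\tilde X\times\A^n\cong\tilde Y\times\A^n$. It matches the singular points of $X$ and $Y$, preserving stabilizers and the Gorenstein property. In particular $Y$ has only cyclic quotient singularities. By Corollary \ref{tri} we may assume that $Y$ is $\A^1$-fibered. Its orbifold group is $\Gamma$, so its base is $\PP^1$ with the same triple of weights.

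Over $\PP^1$ the class group is the group of vertical divisors modulo the divisors of $K^*$. Its rank is $1$ exactly when all fibers are irreducible. So all fibers of $Y$ are irreducible; we mark their invariants by primes. The multiple fibers with $e_c=1$ correspond to the singular points with a maximal cyclic stabilizer, and $X$ has at least two of them. Hence we can identify the bases so that $d_c=d'_c$, $e_c=e_c'$, and matching singular points lie over the same $c$. It remains to show that $\sum(r_c-r'_c)[c]$ is integral of degree zero.

Give a general fiber degree $1$. For both surfaces this identifies the class group modulo torsion with ${\rm lcm}(d_c)^{-1}\Z$. So $|\deg K_X|=|\deg K_Y|$. By Lemma \ref{local}(d),
$$\deg K_Y=\sum r'_c-2/|\Gamma|.$$
This is non-negative. Indeed, the discs of $\tilde Y\to\PP^1$ are Galois invariant and have integral levels. Choosing one over each point gives a torsor under $\cO(-|\Gamma|\sum r'_c)$ inside $\tilde Y$. It has no section, as $\tilde Y$ is affine, so $|\Gamma|\sum r'_c\ge2$. The same holds for $X$. Thus $\sum r_c=\sum r_c'$.

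The differences $r_c-r'_c$ lie in $d_c^{-1}\Z$ and have sum zero. For $(2,3,5)$ they are therefore integers. In the other cases two of the three multiple fibers have $e_c=1$ and $d_c\le4$. Indeed, otherwise $X$ is of type (c) with $e=2$, $p=1$ and some $\theta_c=1/2$, contrary to \eqref{aff}. For such a fiber $r_c\equiv\pm1/d_c\bmod\Z$, and this class is determined by the Gorenstein property, see Lemma \ref{local}(c). So two of the three differences are integers, and hence all are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For affine $C$ use Theorem \ref{fkz}. Let $C$ be complete and $X$ a Zariski factor. By Proposition \ref{two}, either $g\ge1$ or there are at least three degenerate fibers. By Proposition \ref{rigid}, $X$ is $X(C,R)$ or $X(p/e,r,\Theta)$. In the first case $g+\deg\lceil R\rceil=2$, which gives (b). In the second, $\Theta$ has at least two nonzero coefficients, and \eqref{aff} holds. If (c$_1$)--(c$_3$) all failed, Proposition \ref{unique} and Theorem \ref{cyl} would give a surface stably isomorphic to $X$ with $\dim\cE/K\ge2$. This contradicts Proposition \ref{rigid}. The converse is Proposition \ref{factor}.
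\end{proof}

\section{Surfaces without an $\A^1$-fibration}\label{sec:plat}

\subsection{Quotients of the plane}
\begin{proof}[Proof of Theorem \ref{nonfib}{\rm(a)}]
In view of Corollary \ref{tri}, let $X=\A^2/G$; we may take $G\subset\GL_2$ small. We follow the argument given for cyclic $G$ in \cite[\S6]{FKZ1}. If $Y\times\A^n\cong X\times\A^n$, the universal covers of the smooth loci give $Y=\tilde Y/G$ with $\tilde Y\times\A^n\cong\A^{2}\times\A^n$ equivariantly. By \cite{Fu,MS}, $\tilde Y\cong\A^2$. Finite group actions on the plane are linearizable. The tangent spaces at fixed points show that the two representations agree after adding a trivial one. Hence they agree.
\end{proof}

\subsection{Extensions of a non-abelian quotient}
Let $U=\A^2/G$ with $G$ small and non-abelian. The quotient $\hat U$ of the blowup of the origin is $\A^1$-fibered over $\PP^1$. Its section $Z=\{u=0\}$ is contracted to the singular point. Its discs are $\B(0,r_c)$, and exactly three of the $r_c$ have denominator $d_c>1$.

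Let $X\supset U$ be a normal affine surface, and let $S\to X$ be obtained on replacing $U$ by $\hat U$. The fibration extends to $S$, as its fibers are closed. It is an affine morphism, since $S\to X\times\PP^1$ is finite. So $S$ is obtained from $\hat U$ by adding orbits of discs, and $X$ is an extension of $U$. The surface $X$ has one non-cyclic singular point, so it determines $S$.

Conversely, add any orbits of discs to $\hat U$ and contract $Z$. This gives surfaces $U\subset X\subset\bar X$. As in Proposition \ref{dict}(c), $X$ is affine if and only if $H$ is ample on $\bar X$, if and only if $\gamma(S)>0$ and $Z$ is the only complete curve in $S$.

\begin{defi}[\emph{Monomial extensions}]\label{monomial}
Let $0$ be one of the three points with $d_c>1$, and put $\theta=-\sum_{c\ne0}r_c$, so that $\theta<r_0$. A \emph{monomial extension} is an affine surface obtained from $U$ by adding over $0$ the orbit of one disc $\B(t^{p/e},r)$, where $e\ge1$, $\gcd(p,e)=1$, and
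$$p<er\le p+1,\qquad p<er_0,\qquad p-e\theta<d_0(r_0-\theta).$$
\end{defi}

An attaching point $(t,a+w)$ of an extension gives a point $(t,a)\in U_\reg(\Lambda)$. We call the $G$-torsor over $\Lambda$ induced by $\A^2\to U$ at this point the \emph{monodromy}.

\begin{lem}\label{mono}
Attaching points in $U(\cR_\eps)$ with isomorphic monodromy are related.
\end{lem}

\begin{proof}
Apply Lemma \ref{jou} with $\tilde U=W=\A^2$, $\delta=\det^{|G|}$, and $\Omega=\GL_2$. The columns trivialize $\mathcal W$. So right multiplication by elementary matrices on $G\backslash\GL_2$ produces related points.

By Hilbert's Theorem 90 the point $(t,a)$ lifts to $(G\backslash\GL_2)(\Lambda)$. Let $k$ be the number of scalars in $G$. The point $(t,a+w)$ is obtained from $(t,a)$ by the homothety of $\A^2$ with ratio $\eta=(1+w/a)^{1/k}$. This series converges in $\cR_\eps$, because the disc does not contain $0$. As ${\rm diag}(\eta,\eta^{-1})$ is a product of elementary matrices, the two points are related.

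Finally, two $\Lambda$-points of $G\backslash\GL_2$ with isomorphic torsors differ by an element of $\GL_2(\Lambda)$. Rescaling the second column makes its determinant $1$. It is then a product of elementary matrices.
\end{proof}

Over $\kk((t))[u^{\pm1}]$ the covering $\A^2\to U$ is \'etale, so it is split by roots of $t$ and $u$. Hence the monodromy over $c$ is given by a homomorphism $\Z^2\to G$, evaluated at $(\ord_\tau t,\ord_\tau a)$. It kills $(d_c,d_cr_c)$, since the covering is unramified along the fiber of $\hat U$. It sends $(0,1)$ to a scalar independent of $c$. Proposition \ref{reglue} applies to $U$, with a form
$$\omega=\psi\,u^\beta\Big(\frac{dt}t\wedge\frac{du}u\Big)^{\otimes\nu},\quad\psi\in K^*,\qquad\text{where}\quad d_c\ord_c\psi+\beta d_cr_c=\nu.$$

\begin{proof}[Proof of Theorem \ref{nonfib}{\rm(b)}]
By Corollary \ref{tri}, $X\supsetneq U$ for some $U$ as above. Suppose that $X$ is a Zariski factor.

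\smallskip\noindent
\emph{Step 1.} Let $\cE^0\subset\cE$ consist of the displacements of $S$ which vanish on the discs of $\hat U$. It is finite dimensional and contains $a$. In the family of Lemma \ref{open} for $E=\cE^0$, the variety $\hat U\times T$ embeds as an open subset by Zariski's Main Theorem. Contract $Z\times T$. The proof of that lemma then shows that the general member $X_b$ is affine. Its monodromies and orders of $\omega$ are those of $X$. So it is stably isomorphic to $X$, and hence $S_b\cong S$.

Isomorphisms over $\PP^1$ between these surfaces preserve $Z$, so they are scalings of $u$. By Lemma \ref{finite}(b), $\dim\cE^0=1$. Thus the added discs lie over one point $c$. Let $\rho$ be the least order of their centers. The terms of order $\rho$ form a displacement, so $a_i=\alpha_it^\rho$. Restrictions to orbits are displacements too, so there is one orbit. With $\rho=p/e$ in lowest terms, the displacement $t^{(p+1)/e}$ must vanish. So $p<er\le p+1$, and we may scale the center to $t^{p/e}$.

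\smallskip\noindent
\emph{Step 2.} Suppose that $c$ lies in the complement $C^0$ of the three multiple points. Normalize $u$ so that all levels of $\hat U$ over $C^0$ vanish, and let $t$ be an affine coordinate on $C^0$. Let $c$ vary in $C^0$, the added orbit being that of $\B((t-c)^{p/e},r)$. The polynomial $P_c$ depends regularly on $c$. As in Step 1, the general member is affine and stably isomorphic to $X$. The cross-ratio of its four degenerate fibers varies. This contradicts Lemma \ref{finite}(a). So $c$ is a multiple point, say $c=0$.

\smallskip\noindent
\emph{Step 3.} One has $p<er_0$, as the discs are disjoint. Suppose that $p-e\theta\ge d_0(r_0-\theta)$. Then $e'=e-d_0$ is positive, and $p'=p-d_0r_0$ satisfies $\theta\le p'/e'<r_0$. With $\eps=er-p$, replace the attaching point
$$\big(\tau^e,\ \tau^p(1+w)\big)\qquad\text{by}\qquad\big(\tau^{e'},\ \tau^{p'}(1+\lambda\tau+\tau w)\big),\quad\lambda\in\kk^*.$$
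This preserves the monodromy and the order of $\omega$. The new surface $S'$ has $\gamma>p'/e'-\theta\ge0$.

On a complete curve in $S'$ other than $Z$ one has $\ord_0u\ge p'/e'$ and $\ord_cu\ge r_c$ for $c\ne0$. The divisor of $u$ has degree zero, so all these are equalities. Then a power of $u$ equals an element of $K$ with a prescribed divisor, and this determines $\lambda$. For any other $\lambda$ we obtain an affine extension, stably isomorphic to $X$, with $\dim\cE^0\ge2$. This contradicts Step 1. So $X$ is a monomial extension.
\end{proof}

\begin{rem}
Some groups have no monomial extension at all. For the binary icosahedral group $r_0-\theta=1/30$. The integer $x=30(e\theta-p)$ is divisible by $d_0$, and $x>-d_0$ by Definition \ref{monomial}. If $x=0$, then $er_c\in\Z$ for $c\neq0$, and there is a complete curve $u^e=h$. If $x\ge d_0$, then $\gamma>0$ and \eqref{harm} give $x(e+x)<30$. This is impossible, since $e+x=30(er_0-p)\ge30/d_0$.
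\end{rem}

\section{Examples}

\begin{exa}[\emph{Danielewski surfaces}]
The surface $t^ny=u^2-1$ has the discs $\B(\pm1,n)$ over $t=0$. These type divisors on $\A^1$ are linearly equivalent for all $n\ge1$. So Theorem \ref{cyl} recovers the isomorphism of cylinders of \cite{Da}.
\end{exa}

\begin{exa}[\emph{Quotients of the quadric}]
Let $Q$ be the complement of the diagonal in $\PP^1\times\PP^1$, and let $\Gamma\subset{\rm PGL}_2$ be finite. The fibration $Q/\Gamma\to\PP^1/\Gamma$ has one disc over each point, with $r_c\equiv1/d_c\bmod\Z$ and $\sum r_c=2/|\Gamma|$. Hence $\deg\lceil R\rceil=2$. By Theorem \ref{main}, $Q/\Gamma$ is a Zariski factor if and only if $\Gamma$ is not cyclic. The Klein four-group gives the cubic surface $z^2=xy(1-x-y)$.
\end{exa}

\begin{exa}[\emph{Dependence on $\Theta$}]
Let $\Theta=\theta_1[1]+\theta_\infty[\infty]$ with $\theta_1,\theta_\infty>0$. An affine surface $X(2/3,1,\Theta)$ is a Zariski factor if and only if $\theta_1+\theta_\infty\ge5/9$ or $\max(\theta_1,\theta_\infty)\ge1/2$. The pairs $(1/3,1/4)$ and $(1/4,1/4)$ both satisfy \eqref{aff}. The first gives a Zariski factor, and the second does not.
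\end{exa}

\end{document}
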